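# The Lyapunov spectrum of square-tiled cyclic covers from the mean value property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Eskin–Kontsevich–Zorich formula for all Lyapunov exponents of a square-tiled cyclic cover. By the mean value property, an exponent $\lambda$ is the average rate of decay of the norm of an explicit holomorphic form. If the moving branch point $x$ is chosen to have the smallest weight $d$, this norm is essentially $(1+|x|^2)^{-d/2}$. Hence $\lambda/d$ is the same for all covers, and the torus shows that it equals $2$.

## 1. Introduction

### 1.1. The theorem

Let $N,a_1,\dots,a_4$ be integers with $0<a_i\le N$, $\gcd(N,a_1,\dots,a_4)=1$ and $\sum a_i\equiv0 \pmod N$. Place the branch points at
$$(z_1,z_2,z_3,z_4)=(0,1,\infty,x),\qquad x\in\mathcal C=\mathbb C\setminus\{0,1\}.$$
The cyclic cover $X_x=M_N(a_1,\dots,a_4)$ is the compact Riemann surface defined by
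$$w^N=z^{a_1}(z-1)^{a_2}(z-x)^{a_4}.\tag{1}$$
The base $\mathcal C$ is its Teichmüller curve, and carries the complete hyperbolic metric of curvature $-4$.

The spaces $H^1(X_x,\mathbb C)=H^{1,0}\oplus H^{0,1}$ form a flat bundle over $\mathcal C$ with the flat Hermitian form $\langle\alpha,\beta\rangle=\frac i2\int\alpha\wedge\bar\beta$. The two summands are orthogonal. The form is positive on $H^{1,0}$ and negative on $H^{0,1}$, and reversing its sign on $H^{0,1}$ defines the Hodge norm $\|\cdot\|$.

Let $\zeta=e^{2\pi i/N}$ and $T(z,w)=(z,\zeta w)$. For $1\le k\le N-1$, the $\zeta^k$-eigenspace of $T^*$ is a flat subbundle $V(k)=V^{1,0}(k)\oplus V^{0,1}(k)$. Let $W(k)$ be the real flat bundle with complexification $V(k)+V(N-k)$. Then $H^1_{\mathbb R}=\bigoplus_{1\le k\le N/2}W(k)$. With $\{\cdot\}$ denoting the fractional part, put
$$t_i(k)=\Big\{\frac{ka_i}N\Big\},\qquad t(k)=\sum_{i=1}^4t_i(k),\qquad d(k)=\min_{1\le i\le4}\min\big(t_i(k),\,1-t_i(k)\big).$$

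**Theorem** (Eskin–Kontsevich–Zorich [EKZ, Theorem 2]).

**(a)** *We have $\dim V^{1,0}(k)=t(N-k)-1$ and $\dim V^{0,1}(k)=t(k)-1$.*

**(b)** *For $1\le k<N/2$, the following table lists all possible cases and the Lyapunov spectrum of $W(k)$ over the geodesic flow of $\mathcal C$.*

| $(t(k),\,t(N-k))$ | $\dim_{\mathbb R}W(k)$ | spectrum |
|---|---|---|
| $(3,1)$ or $(1,3)$ | $4$ | $0,0,0,0$ |
| $(2,1)$ or $(1,2)$ | $2$ | $0,0$ |
| $(2,2)$ | $4$ | $2d(k),\,2d(k),\,-2d(k),\,-2d(k)$ |
| $(1,1)$ | $0$ | empty |

*If $N$ is even and all $a_i$ are odd, then $W(N/2)$ has rank $2$ and spectrum $1,-1$. If $N$ is even and some $a_i$ is even, then $W(N/2)=0$.*

**(c)** *If $t(k)=t(N-k)=2$, then $d(k)>0$, and $d(k)$ is the orbifold degree of $V^{1,0}(k)$.*

### 1.2. Known proofs

Part (a) is standard; see Bouw [B] or McMullen [M]. The substance of the theorem is the value $2d(k)$. I know two routes to it, and both start from the Kontsevich–Forni formula [K, F], which expresses a sum of exponents as a curvature integral.

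1. Eskin, Kontsevich and Zorich [EKZ] identify the curvature integral with an orbifold degree by a theorem of Peters. They compute the degree from the stable degenerations at the three cusps, and combine the three contributions by a piecewise linear identity.
2. Wright [W] rewrites the curvature integral as the hyperbolic area swept out by the period map. He shows that the periods satisfy a hypergeometric equation, so that the period map is a Schwarz triangle map. The exponent is then the area of the triangle divided by $\pi$. This is the simplest proof that I know in the literature.

Related degree computations are due to Bouw and Möller [BM], whose work precedes [EKZ], to Kappes and Möller [KM], and to Fougeron [Fo]. The papers [DD, EKMZ, YZ] compare exponents with degrees for more general flat bundles. To apply such a comparison here, one must still compute the degree.

### 1.3. What is new

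The theorem is known, and the contribution of this note is the proof. We compute the exponents without the Kontsevich–Forni formula and without either of the two ways of evaluating it. The computation involves no curvature form, line bundle degree, stable curve, differential equation or triangle map.

It rests on two observations which, to my knowledge, have not been used for this problem.

* **Move the lightest branch point.** One elementary estimate then controls the Hodge norm on all of $\mathcal C$, with no case distinctions (Lemma 2). This choice also explains the minimum in $d(k)$.
* **Compare with the torus.** The estimate shows that $\lambda/d$ does not depend on the cover, so no integral over $\mathcal C$ has to be evaluated.

The other ingredients are borrowed. Averaging over hyperbolic circles is the first step of the Kontsevich–Forni argument. Logarithms of periods are used as potentials in [DD, EKMZ], and Lemma 1 is an elementary instance of that idea. The area integral (2) below, and the role of the condition $t_i+t_j\le1$ when two points collide, are familiar from Deligne–Mostow [DM] and Thurston [T].

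Sections 2–5 prove (a) and (b). The degree statement in (c) is not needed for them, and we deduce it in Section 6 from the same estimate.

### 1.4. Background used

Besides basic complex analysis and the Hodge decomposition recalled above, we use the two standard facts that define and normalize the exponents.

**(E) Existence** (Oseledets' theorem and ergodicity of the geodesic flow). Consider a flat bundle on $\mathcal C$ with a continuous Hermitian norm. Suppose that parallel transport along geodesics of length at most $1$ is uniformly bounded. Let $\sigma_1(R)\ge\sigma_2(R)\ge\cdots$ be the singular values of transport along a geodesic of length $R$. Then, for almost every initial point and direction, $R^{-1}\log\sigma_j(R)$ converges to a constant $\lambda_j$. These constants are the Lyapunov exponents.

**(N) Normalization.** The family of tori $w^2=z(z-1)(z-x)$ has exponents $\pm1$. Indeed, the period ratio classically identifies the universal cover of $\mathcal C$ with the upper half-plane of marked tori. There a geodesic of length $R$ deforms a flat torus by $\operatorname{diag}(e^R,e^{-R})$.

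## 2. Eigenforms and reduction to one case

Each $t(k)$ is an integer because $N\mid\sum a_i$, and it is positive by the gcd condition. Also
$$t(k)+t(N-k)=\#\{i:t_i(k)\ne0\}\le4 .$$
Thus the table lists all possible cases.

Fix $k$, write $t_i=t_i(k)$ and $b_i=\lfloor ka_i/N\rfloor$, and set
$$\omega=\omega_x=z^{b_1}(z-1)^{b_2}(z-x)^{b_4}\,\frac{dz}{w^k}.$$
Then $T^*\omega=\zeta^{-k}\omega$. The meromorphic forms with this eigenvalue are exactly the forms $P(z)\omega$ with $P$ rational. A meromorphic form is holomorphic if and only if it is square integrable, and
$$\frac i2\int_{X_x}P\omega\wedge\overline{P\omega}=N\int_{\mathbb C}\frac{|P(z)|^2\,dA(z)}{|z|^{2t_1}\,|z-1|^{2t_2}\,|z-x|^{2t_4}},\tag{2}$$
where $dA$ is Lebesgue measure.

Since $0\le t_i<1$, convergence at the finite points means that $P$ is a polynomial. Convergence at infinity means $\deg P<t(k)-t_3-1$, that is, $\deg P\le t(k)-2$. Hence $\dim V^{1,0}(N-k)=t(k)-1$. As $V^{0,1}(k)=\overline{V^{1,0}(N-k)}$, this proves (a).

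If $(t(k),t(N-k))\ne(2,2)$, then $V^{1,0}(k)$ or $V^{0,1}(k)$ vanishes. The squared Hodge norm on $V(k)$ is then the flat Hermitian form up to sign, so all exponents of $V(k)$ are zero.

**From now on, assume that $t(k)=t(N-k)=2$.** Then all $t_i$ are nonzero and $t_i(N-k)=1-t_i$. In particular,
$$d:=d(k)=d(N-k)>0 .$$
We use two symmetries.

* Complex conjugation is a flat isometry between $V(k)$ and $V(N-k)$. So these bundles have the same exponents, and we may exchange $k$ and $N-k$.
* We may renumber the branch points. This changes $x$ by a conformal automorphism of $\mathcal C$, which is an isometry. The accompanying Möbius change of $z$ alters the right side of (1) only by an $N$th power and a nowhere vanishing function of $x$. So the two families are $T$-equivariantly isomorphic over a finite unramified cover of $\mathcal C$, and have the same exponents and orbifold degrees.

We can therefore assume that the smallest of the eight numbers $t_i,\,1-t_i$ is the weight $t_4$ of the moving point:
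$$t_4=d,\qquad d\le t_j\le1-d\quad(j=1,2,3).\tag{3}$$

Let $E=V(N-k)$. It has signature $(1,1)$, and $\omega$ spans $E^{1,0}$. The class of $\omega_x$ is holomorphic in $x$ in any flat trivialization. Indeed, its periods are locally integrals of a holomorphic function of $x$ over fixed contours in the $z$-plane that avoid the branch points.

## 3. The exponent is the decay rate of $\|\omega\|$

Given $x_0\in\mathcal C$, choose a universal covering $\tau\mapsto x(\tau)$ from the unit disc $\mathbb D$ to $\mathcal C$ with $x(0)=x_0$. We regard functions on $\mathcal C$ as functions on $\mathbb D$. The mean of a function $\varphi$ over the hyperbolic circle of radius $R$ about $0$ is
$$M_R\,\varphi=\frac1{2\pi}\int_0^{2\pi}\varphi(e^{i\theta}\tanh R)\,d\theta .$$
If $f$ is holomorphic and nowhere zero on $\mathbb D$, then $\log|f|$ is harmonic, so
$$M_R\log|f|=\log|f(0)|.\tag{4}$$

**Lemma 1.** *The exponents of $E$ are $\pm\lambda$, where for almost every $x_0$*
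$$\lambda=-\lim_{R\to\infty}\frac1R\,M_R\log\|\omega\|.$$

*Proof.* Trivialize $E$ over $\mathbb D$ by flat sections whose values at $0$ are unit vectors in $E^{1,0}$ and $E^{0,1}$. In the resulting coordinates $(\xi,\eta)$ the flat form is $|\xi|^2-|\eta|^2$, and $\omega=(f,g)$ with $f,g$ holomorphic and $g(0)=0$. Since
$$|f|^2-|g|^2=\|\omega\|^2>0,$$
the function $f$ has no zeros, and $p=g/f$ maps $\mathbb D$ to $\mathbb D$ with $p(0)=0$. Write $|p|=\tanh s$. Then
$$\|\omega\|=|f|/\cosh s.\tag{5}$$

At $\tau$, the line $E^{1,0}$ is spanned by $(1,p)$, and its orthogonal complement $E^{0,1}$ is spanned by $(\bar p,1)$. Hence the Hodge norm at $\tau$ is
$$\|(\xi,\eta)\|_\tau^2=\frac{|\xi-\bar p\eta|^2+|\eta-p\xi|^2}{1-|p|^2}.$$
The Hermitian matrix $\begin{pmatrix}1&-\bar p\\-p&1\end{pmatrix}$ has eigenvalues $1\pm|p|$, and $(1\pm|p|)/\sqrt{1-|p|^2}=e^{\pm s}$. The Schwarz lemma gives $|p(\tau)|\le|\tau|$. Therefore
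$$\text{transport from $0$ to $\tau$ has singular values }e^{\pm s(\tau)},\qquad 0\le s(\tau)\le\operatorname{dist}(0,\tau).\tag{6}$$

This holds for every $x_0$, so (E) applies and the exponents are $\pm\lambda$ for some $\lambda\ge0$. By Fubini's theorem, for almost every $x_0$ we have $s(e^{i\theta}\tanh R)/R\to\lambda$ for almost every $\theta$. These ratios lie in $[0,1]$, so $M_Rs/R\to\lambda$ by bounded convergence. Finally, (4) and (5) give
$$-M_R\log\|\omega\|=M_R\log\cosh s-\log|f(0)|=M_Rs+O(1).\qquad\square$$

## 4. The size of $\|\omega\|$

Put $\rho(z)=\sqrt{1+|z|^2}$. On the Riemann sphere of diameter $1$, the chordal distance and the rotation-invariant probability measure are
$$[z,y]=\frac{|z-y|}{\rho(z)\rho(y)},\qquad[z,\infty]=\frac1{\rho(z)},\qquad d\mu=\frac{dA}{\pi\rho^4}.$$
We measure how close $x$ is to the cusps by
$$\delta(x)=[x,0]\,[x,1]\,[x,\infty]=\frac{|x(x-1)|}{\sqrt2\,\rho(x)^3}.\tag{7}$$

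**Lemma 2.** *Assume (3). For every $\varepsilon\in(0,d]$ there is a constant $C$ such that*
$$C^{-1}\le\rho(x)^d\,\|\omega_x\|\le C\,\delta(x)^{-\varepsilon}\qquad\text{for all }x\in\mathcal C .$$

*Proof.* Consider
$$J(x)=\int\prod_{i=1}^4[z,z_i]^{-2t_i}\,d\mu(z).$$
Because $\sum t_i=2$, the powers of $\rho(z)$ in this integral cancel. So (2), with $P=1$, gives
$$J(x)=\frac{2^{t_2}}{\pi N}\,\rho(x)^{2d}\,\|\omega_x\|^2 .$$
All chordal distances are at most $1$. Hence $J\ge1$, which is the lower bound.

For the upper bound, fix $z\notin\{z_1,\dots,z_4\}$ and let $z_j$ be the nearest to $z$ of the points $0,1,\infty$. These three points are at mutual distances at least $1/\sqrt2$. So the other two are at distance more than $1/3$ from $z$, and together they contribute a factor of at most $3^4$ to the integrand.

Let $r\le r'$ be the remaining two distances $[z,z_j]$ and $[z,x]$, in increasing order. By (3), the numbers $2t_j$ and $2d$ are each at least $2\varepsilon$, and their sum is at most $2$. Since $r\le r'\le1$, it follows that
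$$[z,z_j]^{-2t_j}\,[z,x]^{-2d}\le(r')^{-2\varepsilon}\,r^{2\varepsilon-2}.$$
The triangle inequality gives $r'\ge[x,z_j]/2\ge\delta(x)/2$. Thus the integrand of $J$ is at most
$$81\,\big(2/\delta(x)\big)^{2\varepsilon}\sum_{i=1}^4[z,z_i]^{2\varepsilon-2}.$$
By rotation invariance, each term of the sum has integral $\int[z,\infty]^{2\varepsilon-2}d\mu=1/\varepsilon$. This gives the upper bound. $\square$

## 5. Proof of (b)

Let $m(R)=M_R\log\rho(x)$. The holomorphic function $x(x-1)$ has no zeros on $\mathbb D$, so (4) and (7) give
$$-M_R\log\delta(x)=3m(R)+\text{const}.$$
Take logarithms in Lemma 2 and apply $M_R$. For each fixed $\varepsilon\in(0,d/3)$ we obtain
$$(d-3\varepsilon)\,m(R)-O(1)\ \le\ -M_R\log\|\omega\|\ \le\ d\,m(R)+O(1).$$
By Lemma 1, for almost every $x_0$,
$$\frac\lambda d\le\liminf_{R\to\infty}\frac{m(R)}R\le\limsup_{R\to\infty}\frac{m(R)}R\le\frac{\lambda}{d-3\varepsilon}.$$
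Letting $\varepsilon\to0$ gives
$$\frac\lambda d=\lim_{R\to\infty}\frac{m(R)}R .\tag{8}$$

**The right side of (8) does not depend on $N$, the $a_i$ or $k$.** The family of tori is the case $N=2$, $a_i=1$, $k=1$. There $d=1/2$, and $\lambda=1$ by (N). Choosing a point $x_0$ at which (8) holds for both families, we conclude that
$$\lambda=2d .$$

So $V(k)$ and $V(N-k)$ each have exponents $\pm2d(k)$. A real bundle has the same exponents as its complexification, and $W(k)\otimes\mathbb C=V(k)\oplus V(N-k)$ for $k<N/2$. Together with Section 2, this gives the table.

For even $N$ we have $W(N/2)\otimes\mathbb C=V(N/2)$, and $t_i(N/2)$ is $1/2$ or $0$ according as $a_i$ is odd or even. If all $a_i$ are odd, then $t(N/2)=2$ and $d(N/2)=1/2$, so the spectrum is $1,-1$. Otherwise $t(N/2)=1$, and $V(N/2)=0$ by (a). This proves (b). $\square$

## 6. Proof of (c)

We saw in Section 2 that $d>0$. Since we may have exchanged $k$ and $N-k$ there, we must compute the degree for both $E=V(N-k)$ and $E'=V(k)$.

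Recall the definition of the orbifold degree from [EKZ, §§1.2–1.3]. Pass to an unramified cover of $\mathcal C$, of finite degree $n$, on which the monodromy at every cusp is unipotent. Near a cusp with coordinate $q$, let $v_1,v_2$ be a multivalued flat basis of $E$, with monodromy $e^L$ and $L$ nilpotent. The single-valued frame
$$\exp\Big(-\frac{\log q}{2\pi i}L\Big)v_j,\qquad j=1,2,\tag{9}$$
defines the Deligne extension $\widehat E$. The line bundle $E^{1,0}$ extends to a subbundle $\widehat E^{1,0}$, and its orbifold degree is $\frac1n\deg\widehat E^{1,0}$.

At a cusp the hyperbolic metric is comparable to $|dq|/(|q|\log(1/|q|))$. So on the universal cover, a point with small $|q|$ and $0\le\arg q\le2\pi$ is at distance $O(\log\log(1/|q|))$ from a fixed point. By (6), transport to it distorts the Hodge norm by at most a power of $\log(1/|q|)$. The matrix in (9) and its inverse are polynomial in $\log q$. Hence the Hodge norm and the Euclidean norm in the frame (9) agree up to a factor $|q|^{o(1)}$. It follows that a holomorphic section with Hodge norm $|q|^{\nu+o(1)}$ has order exactly $\nu$ in $\widehat E$.

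By Lemma 2, $\|\omega\|=|q|^{o(1)}$ at the cusps above $0$ and $1$. At a cusp above $\infty$ with ramification index $\ell$, it gives $\|\omega\|=|q|^{\ell d+o(1)}$. These indices sum to $n$, and $\omega$ has no zeros away from the cusps. So $\deg\widehat E^{1,0}=nd$.

The cup product is a flat perfect pairing between $E$ and $E'$, under which the two $(1,0)$-lines annihilate each other. Dual flat bases give dual frames (9), so
$$\widehat{E'}{}^{1,0}\cong(\widehat E/\widehat E^{1,0})^* .$$
Since $\operatorname{tr}L=0$, the flat connection on $\det\widehat E$ has no poles, and therefore $\deg\widehat E=0$. Thus $\deg\widehat{E'}{}^{1,0}=nd$ as well, and both orbifold degrees equal $d$. $\square$

## References

[B] I. Bouw, *The $p$-rank of ramified covers of curves*, Compositio Math. 126 (2001).

[BM] I. Bouw and M. Möller, *Teichmüller curves, triangle groups, and Lyapunov exponents*, Ann. of Math. 172 (2010); arXiv:math/0511738.

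[DD] B. Deroin and R. Dujardin, *Complex projective structures: Lyapunov exponent, degree and harmonic measure*, arXiv:1308.0541.

[DM] P. Deligne and G. D. Mostow, *Monodromy of hypergeometric functions and non-lattice integral monodromy*, Publ. Math. IHÉS 63 (1986).

[EKMZ] A. Eskin, M. Kontsevich, M. Möller and A. Zorich, *Lower bounds for Lyapunov exponents of flat bundles on curves*, Geom. Topol. 22 (2018); arXiv:1609.01170.

[EKZ] A. Eskin, M. Kontsevich and A. Zorich, *Lyapunov spectrum of square-tiled cyclic covers*, J. Mod. Dyn. 5 (2011); arXiv:1007.5330.

[F] G. Forni, *Deviation of ergodic averages for area-preserving flows on surfaces of higher genus*, Ann. of Math. 155 (2002).

[Fo] C. Fougeron, *Parabolic degrees and Lyapunov exponents for hypergeometric local systems*, arXiv:1701.08387.

[K] M. Kontsevich, *Lyapunov exponents and Hodge theory*, in *The Mathematical Beauty of Physics*, World Scientific, 1997; version with A. Zorich, arXiv:hep-th/9701164.

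[KM] A. Kappes and M. Möller, *Lyapunov spectrum of ball quotients with applications to commensurability questions*, Duke Math. J. 165 (2016).

[M] C. McMullen, *Braid groups and Hodge theory*, Math. Ann. 355 (2013).

[T] W. Thurston, *Shapes of polyhedra and triangulations of the sphere*, Geom. Topol. Monogr. 1 (1998).

[W] A. Wright, *Schwarz triangle mappings and Teichmüller curves: abelian square-tiled surfaces*, J. Mod. Dyn. 6 (2012); arXiv:1203.2683.

[YZ] F. Yu and J. Zhang, *Lyapunov spectrum, Harder–Narasimhan filtration and thin monodromy*, arXiv:2611.06388.
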